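\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\coker}{coker}

\title{A short proof of the $d\delta$-lemma for transversely symplectic foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of Lin's theorem that a transversely
symplectic foliation has the transverse $s$-Lefschetz property if and only if it
satisfies the $d\delta$-lemma up to degree $s$. Both implications come from one
observation: when the lemma holds up to degree $k-1$, the kernel and the cokernel
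of the $k$-th Lefschetz map are the two obstructions to its holding up to degree
$k$. The proof uses no primitive forms, no Weil identity, and no form of Mathieu's
theorem.

We also give a short proof of Lin's equivalence between the two $s$-Lefschetz
properties of a compact $K$-contact manifold. It needs neither the
$d\delta$-lemma nor Poincar\'e duality.
\end{abstract}

\maketitle

\section{Introduction}

A symplectic form on a manifold of dimension $2n$ determines a star operator, and
hence a codifferential $\delta$. Following Brylinski \cite{Br88}, a form killed by
both $d$ and $\delta$ is called harmonic. Mathieu \cite{Ma95} and Yan \cite{Yan96}
showed that all de Rham classes contain harmonic forms exactly when all the maps
\[
H^k(M)\to H^{2n-k}(M),\qquad [\alpha]\mapsto[\omega^{n-k}\wedge\alpha],
\qquad 0\le k\le n,
\]
are onto. When these maps are bijective, one has the $d\delta$-lemma of Merkulov
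\cite{Mer98} and Guillemin \cite{Gui01} (see also Cavalcanti \cite{Ca05}):
\begin{equation}\label{ddelta}
\im d\cap\ker\delta=\im d\delta=\im\delta\cap\ker d .
\end{equation}
Tomassini and Wang \cite[Theorem 3.5]{TW18} state the equivalence of the two
properties for abstract Lefschetz complexes.

Fern\'andez, Mu\~noz and Ugarte \cite[Theorem 1.4]{FMU} obtained a truncated
equivalence for compact symplectic manifolds, in which the Lefschetz condition is
imposed only for $k\le s$. For foliations, He \cite{He10} treated transversely
symplectic flows with a connection form, and Lin \cite[Theorem 4.8]{Lin16} proved
the truncated equivalence for all transversely symplectic foliations.

The proofs in \cite{Mer98}, \cite{FMU} and \cite{Lin16} have three stages. The
first is Mathieu's theorem, or a truncation of it. The second shows that exact
harmonic forms are $\delta$-exact, which \cite{FMU} and \cite{Lin16} do by
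splitting forms into primitive components and following $d$ and $\delta$ on each
of them. The third is an induction on the degree. The converse implication is then
proved separately.

In the present paper we prove Lin's theorem (Theorem \ref{main}) without the first
two stages. We carry both equalities of \eqref{ddelta} through the induction, one
degree apart. The inductive hypothesis then identifies the next Lefschetz map with
the map that sends a harmonic form, taken modulo $\im d\delta$, to its cohomology
class. Its kernel and cokernel can be read off, and they measure the failure of
the next two equalities (Proposition \ref{key}). This gives the theorem and its
converse together. Apart from Darboux's theorem, the only results quoted in the
proof are two facts of linear algebra on a symplectic vector space.

The individual steps have precedents. The quotient of the harmonic forms by
$\im d\delta$ is the cohomology $H_{d+d^\Lambda}$ of Tseng and Yau \cite{TY12},
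who showed that it always has the Lefschetz property; for harmonic forms
themselves this is due to Yan \cite{Yan96}. Our treatment of the cokernel is, up
to the star operator, the inductive step of \cite[Proposition 1.4]{Mer98} and
\cite[Proposition 3.5]{FMU}, arranged as an isomorphism. Our treatment of the
kernel makes reversible the argument by which Lin deduces injectivity from the
$d\delta$-lemma. Tsai, Tseng and Yau \cite{TTY16} describe kernels and cokernels
of Lefschetz maps in another way, through filtered cohomologies. The contribution
here is to observe that these steps supply each other's hypotheses, so that
nothing else is required. For \cite{TW18}, which concerns the untruncated case, we
rely on the statement as reproduced in \cite[Theorem 2.6]{DL}, and make no
comparison of proofs.

Lin used the $d\delta$-lemma to show that the transverse $s$-Lefschetz property of
a compact $K$-contact manifold is equivalent to a Lefschetz property of its de
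Rham cohomology; see \cite[Theorem 6.3]{Lin16} and the earlier paper \cite{Lin13}.
The results of \cite{Lin16} on cup length and on non-Sasakian examples rest on
this equivalence. We derive it directly from the Gysin sequence (Theorem
\ref{contact}), again by computing a kernel and a cokernel.

Section \ref{review} fixes the notation for foliations. Section \ref{hodge}
establishes the operator identities that we need. Section \ref{lemma} contains the
proof of the $d\delta$-lemma. Section \ref{kcontact} deals with $K$-contact
manifolds.

\section{Review of basic forms and Lefschetz maps}\label{review}

Let $\F$ be a foliation of codimension $2n$ on a manifold $M$. A form $\alpha$ is
\emph{horizontal} if $\iota_X\alpha=0$ for all vector fields $X$ tangent to the
leaves, and \emph{basic} if also $\mathcal L_X\alpha=0$ for all such $X$. We write
$\Omega^k$ for the space of basic $k$-forms, so that $\Omega^k=0$ unless
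$0\le k\le 2n$, and $H^k_B$ for the cohomology of $(\Omega^\bullet,d)$.

\begin{definition}
The triple $(M,\F,\omega)$ is a \emph{transversely symplectic foliation} if
$\omega$ is a closed $2$-form with $\ker\omega=T\F$ at every point.
\end{definition}

We fix such a triple, with no assumption of compactness or connectedness. By
Cartan's formula $\omega$ is basic. In a foliation box it is therefore pulled back
from a symplectic form on an open subset of $\R^{2n}$. By Darboux's theorem, there
are transverse coordinates $u_1,\dots,u_{2n}$ near each point in which $\omega$
has constant coefficients. In these coordinates the basic forms are the sums
$\sum_I f_I(u)\,du_I$.

The operator $L\alpha=\omega\wedge\alpha$ preserves basic forms and commutes with
$d$. For $0\le k\le n$ it induces the \emph{$k$-th Lefschetz map}
\[
L_k:H^k_B\to H^{2n-k}_B,\qquad [\alpha]_B\mapsto[L^{n-k}\alpha]_B .
\]

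\begin{definition}
Let $0\le s\le n$. The foliation has the \emph{transverse $s$-Lefschetz property}
if $L_0,\dots,L_s$ are bijective.
\end{definition}

\section{The transverse star operator and harmonic forms}\label{hodge}

Let $(V,\sigma)$ be a symplectic vector space of dimension $2n$. Define
$\sharp:V^*\to V$ by $\iota_{\sharp\theta}\sigma=\theta$, and extend it to
exterior powers. The pairing $G(\beta,\alpha)=\langle\sharp\beta,\alpha\rangle$ on
$\wedge^kV^*$ is $(-1)^k$-symmetric, and the star operator
$\star:\wedge^kV^*\to\wedge^{2n-k}V^*$ is defined by
$\beta\wedge\star\alpha=G(\beta,\alpha)\,\sigma^n/n!$. We quote two classical
facts (see \cite[Chapter I]{LM87}, \cite{Br88}): $\star^2=\mathrm{id}$, and the
wedge product with $\sigma^{n-k}$ is a bijection
$\wedge^kV^*\to\wedge^{2n-k}V^*$ for $0\le k\le n$.

Applied to the fibres of $TM/T\F$, these facts define $\star$ and the inverse of
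$L^{n-k}$ on horizontal forms. Both operators have constant matrices in the frames
$du_I$, so both preserve basic forms. Thus $\star$ is an involution exchanging
$\Omega^k$ and $\Omega^{2n-k}$, and
\begin{equation}\label{forms}
L^{n-k}:\Omega^k\to\Omega^{2n-k}\quad\text{is bijective for all }k\le n .
\end{equation}
(For $k<0$ both spaces are zero.) Put $\delta=(-1)^{k+1}\star d\,\star$ on
$\Omega^k$. Then $\delta^2=0$, and
\begin{equation}\label{swap}
\star\, d=\pm\,\delta\,\star,\qquad \star\,\delta=\pm\, d\,\star ,
\end{equation}
with signs depending only on the degree. The next identities are standard
\cite{Br88}, \cite{Yan96}. We include the computation for completeness.

\begin{lemma}\label{identities}
On basic forms, $d\delta=-\delta d$ and $\delta L=L\delta+d$.
\end{lemma}

\begin{proof}
For $\theta\in V^*$, $\alpha\in\wedge^pV^*$ and $\beta\in\wedge^{p+1}V^*$ we have
$G(\beta,\theta\wedge\alpha)=-G(\iota_{\sharp\theta}\beta,\alpha)$. Also
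$\beta\wedge\star\alpha=0$ for degree reasons. Hence
\[
\beta\wedge\star(\theta\wedge\alpha)=-\iota_{\sharp\theta}\beta\wedge\star\alpha
=(-1)^{p+1}\beta\wedge\iota_{\sharp\theta}\star\alpha ,
\]
that is, $\star(\theta\wedge\alpha)=(-1)^{p+1}\iota_{\sharp\theta}\star\alpha$.
In the coordinates $u_i$, let $\partial_i$ differentiate the coefficients of a
form. It commutes with $\star$, and $d=\sum du_i\wedge\partial_i$. Therefore
$\delta=\sum\iota_{\sharp du_i}\partial_i$. Since $\iota_{\sharp du_i}\omega=du_i$,
this gives $\delta L=L\delta+d$. It also gives
$d\delta+\delta d=\sum G(du_i,du_j)\,\partial_i\partial_j$, which vanishes because
$G$ is skew on $1$-forms.
\end{proof}

Let $\Omega^k_{hr}=\Omega^k\cap\ker d\cap\ker\delta$ be the space of
\emph{harmonic} basic $k$-forms. It contains $d\delta\Omega^k$, and we set
$Q^k=\Omega^k_{hr}/d\delta\Omega^k$.

\begin{lemma}[cf.\ \cite{Yan96}, \cite{TY12}]\label{Q}
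For $0\le k\le n$, the operator $L^{n-k}$ induces a bijection $Q^k\to Q^{2n-k}$.
\end{lemma}

\begin{proof}
Put $m=n-k$; we may assume $m\ge1$. By Lemma \ref{identities}, $d\delta$ commutes
with $L$. So \eqref{forms} gives $L^m(d\delta\Omega^k)=d\delta\Omega^{2n-k}$, and
it remains to show that $\alpha\in\Omega^k$ is harmonic if and only if
$L^m\alpha$ is. We have
\[
dL^m\alpha=L^md\alpha,\qquad
\delta L^m\alpha=L^m\delta\alpha+mL^{m-1}d\alpha .
\]
Both vanish if $\alpha$ is harmonic. Conversely, suppose that both vanish.
Applying $L$ to the second gives $L^{m+1}\delta\alpha=0$, so $\delta\alpha=0$ by
\eqref{forms} in degree $k-1$. Then $L^{m-1}d\alpha=0$, so $d\alpha=0$ by
\eqref{forms} in degree $k+1$.
\end{proof}

\section{The $d\delta$-lemma on basic forms}\label{lemma}

The failure of the two equalities \eqref{ddelta} in degree $k$ is measured by the
spaces
\[
E^k=\frac{\Omega^k\cap\im d\cap\ker\delta}{d\delta\Omega^k},\qquad
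C^k=\frac{\Omega^k\cap\im\delta\cap\ker d}{d\delta\Omega^k},
\]
where all images are those of operators on basic forms. Note that $E^k$ is the
kernel of the natural map $p^k:Q^k\to H^k_B$. By \eqref{swap}, the star operator
preserves harmonic forms and $\im d\delta$, and induces isomorphisms
\begin{equation}\label{dual}
C^k\cong E^{2n-k}.
\end{equation}

\begin{proposition}\label{key}
Let $0\le k\le n$, and suppose that $C^{k-1}=E^k=0$. Then
\[
\ker L_k\cong C^k,\qquad \coker L_k\cong E^{k+1}.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} If $\alpha\in\Omega^k$ and $d\delta\alpha=0$, then
$\delta\alpha$ defines an element of $C^{k-1}=0$. So
$\delta\alpha=d\delta\gamma=-\delta d\gamma$ for some $\gamma\in\Omega^{k-1}$.
In other words,
\begin{equation}\label{correct}
\text{every $\alpha\in\Omega^k$ with $d\delta\alpha=0$ has a $\delta$-closed
translate $\alpha+d\gamma$.}
\end{equation}
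This applies to closed forms, so $p^k$ is onto. Its kernel is $E^k=0$. By Lemma
\ref{Q}, the top and left arrows of the commutative square
\[
\begin{CD}
Q^k @>{L^{n-k}}>> Q^{2n-k}\\
@V{p^k}VV @VV{p^{2n-k}}V\\
H^k_B @>{L_k}>> H^{2n-k}_B
\end{CD}
\]
are therefore both bijective. Hence $L_k$ and $p^{2n-k}$ have isomorphic kernels
and the same image. In particular, $\ker L_k\cong E^{2n-k}\cong C^k$.

\textbf{Step 2.} By Step 1 and \eqref{swap},
\[
\coker L_k=\frac{\Omega^{2n-k}\cap\ker d}{\Omega^{2n-k}_{hr}+d\Omega^{2n-k-1}}
\ \overset{\star}{\cong}\
\frac{\Omega^k\cap\ker\delta}{\Omega^k_{hr}+\delta\Omega^{k+1}} .
\]
Consider the map $\Omega^k\cap\ker\delta\to E^{k+1}$ induced by $d$. It is onto:
if $d\alpha$ is $\delta$-closed, then \eqref{correct} allows us to make $\alpha$
$\delta$-closed without changing $d\alpha$. Its kernel is
$\Omega^k_{hr}+\delta\Omega^{k+1}$: for $\delta$-closed $\alpha$, the equation
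$d\alpha=d\delta\mu$ says exactly that $\alpha-\delta\mu$ is harmonic. Thus
$\coker L_k\cong E^{k+1}$.
\end{proof}

The main theorem now follows. Its second condition is what \cite{FMU} and
\cite{Lin16} call the \emph{$d\delta$-lemma up to degree $s$}.

\begin{theorem}[{\cite[Theorem 4.8]{Lin16}}]\label{main}
For a transversely symplectic foliation of codimension $2n$ and an integer
$0\le s\le n$, the three conditions below are equivalent.
\begin{itemize}
\item[1)] The foliation has the transverse $s$-Lefschetz property.
\item[2)] Both equalities \eqref{ddelta} hold on $\Omega^k$ for $k\le s$, and
$\im d\cap\ker\delta=\im d\delta$ on $\Omega^{s+1}$.
\item[3)] Both equalities \eqref{ddelta} hold on $\Omega^k$ for $k\ge 2n-s$, and
$\im\delta\cap\ker d=\im d\delta$ on $\Omega^{2n-s-1}$.
\end{itemize}
\end{theorem}

\begin{proof}
Conditions 2) and 3) are equivalent by \eqref{dual}. Since $\Omega^{-1}=0$, we
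always have $C^{-1}=E^0=0$, and 2) says that
\[
C^k=E^{k+1}=0\qquad\text{for }0\le k\le s .
\]
We prove that this is equivalent to 1) by induction on $s$, starting from $s=-1$,
where both conditions are empty. If either condition holds for $s$, then by
induction both hold for $s-1$. In particular $C^{s-1}=E^s=0$. By Proposition
\ref{key}, $L_s$ is then bijective if and only if $C^s=E^{s+1}=0$.
\end{proof}

\begin{remark}
Proposition \ref{key} says somewhat more than the theorem, because it separates
the roles of injectivity and surjectivity. For example, on $\R^2$ foliated by
points, $L_0:\R\to0$ gives $E^1=0$ and $C^0\cong\R$. This accounts for Ra\'zny's
observation \cite{Ra16} that $\R^2$ has surjective Lefschetz maps but does not
satisfy the $d\delta$-lemma.
\end{remark}

\section{The Lefschetz properties of $K$-contact manifolds}\label{kcontact}

Let $(M,\eta)$ be a compact $K$-contact manifold of dimension $2n+1$, so that its
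Reeb field $\xi$ is Killing for a compatible metric. The orbits of $\xi$ form a
transversely symplectic foliation with $\omega=d\eta$. We use the exact Gysin
sequence \cite[Section 7.2]{BG08}
\begin{equation}\label{gysin}
\cdots\to H^{r-2}_B\xrightarrow{L}H^r_B\xrightarrow{i}H^r(M)
\xrightarrow{j}H^{r-1}_B\xrightarrow{L}H^{r+1}_B\to\cdots .
\end{equation}
Here $i$ is induced by inclusion, and $j[\gamma]=[\iota_\xi\gamma]_B$ for a closed
$\xi$-invariant form $\gamma$.

For $0\le k\le n$, Cappelletti-Montano, De Nicola and Yudin \cite{CNY15} consider
the relation between $H^k(M)$ and $H^{2n+1-k}(M)$ given by
\[
\mathcal R_k=\bigl\{([\beta],[\eta\wedge L^{n-k}\beta])\ :\
\beta\in\Omega^k,\ d\beta=0,\ L^{n-k+1}\beta=0\bigr\}.
\]
(They ask that $\iota_\xi\beta=0$, which for a closed form means that it is
basic.)

\begin{definition}[\cite{Lin16}]
The manifold $(M,\eta)$ has the \emph{$s$-Lefschetz property} if
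$\mathcal R_0,\dots,\mathcal R_s$ are graphs of isomorphisms.
\end{definition}

In the next proof, the description of $H^k(M)$ is that of
\cite[Lemma 6.1]{Lin16}, and the choice of representatives is that of
\cite{Yan96}. Describing $H^{2n+1-k}(M)$ in the same way is what removes the need
for the $d\delta$-lemma and for Poincar\'e duality.

\begin{proposition}\label{keycontact}
Let $0\le k\le n$, and suppose that $L_r$ is bijective for $0\le r<k$. Then
$\mathcal R_k$ is the graph of a linear map whose kernel and cokernel are
isomorphic to those of $L_k$.
\end{proposition}

\begin{proof}
Put $m=n-k$. For $r<0$ we regard $L_r$ as the bijection between the zero spaces
$H^r_B$ and $H^{2n-r}_B$. Let
\[
P=\ker\bigl(L^{m+1}:H^k_B\to H^{2n-k+2}_B\bigr),\qquad
K=\ker\bigl(L:H^{2n-k}_B\to H^{2n-k+2}_B\bigr).
\]

\textbf{Step 1.} Since $L_{k-2}=L^{m+2}$ is bijective, we have
\[
H^k_B=P\oplus LH^{k-2}_B,\qquad H^{2n-k}_B=K\oplus L^{m+1}H^{k-2}_B ,
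\]
and $L_k=L^m$ maps the second summand bijectively onto the second summand. It maps
$P$ into $K$. So $L_k$ and $L^m:P\to K$ have isomorphic kernels and cokernels.

\textbf{Step 2.} Since $L_{k-1}=L^{m+1}$ is bijective, $L$ is injective on
$H^{k-1}_B$ and maps $H^{2n-k-1}_B$ onto $H^{2n-k+1}_B$. Hence \eqref{gysin} and
Step 1 give isomorphisms
\[
i:P\to H^k(M),\qquad j:H^{2n+1-k}(M)\to K .
\]
The basic classes of the forms $\beta$ defining $\mathcal R_k$ lie in $P$, and
they fill $P$. Indeed, if $[\alpha]_B\in P$, then by \eqref{forms} we can write
$L^{m+1}\alpha=dL^{m+1}\mu$ with $\mu\in\Omega^{k-1}$, and take
$\beta=\alpha-d\mu$. For each such $\beta$, the form $\eta\wedge L^m\beta$ is
closed and $\xi$-invariant, and $j[\eta\wedge L^m\beta]=L^m[\beta]_B$. Therefore
$\mathcal R_k$ is the graph of $j^{-1}\circ L^m\circ(i|_P)^{-1}$.
\end{proof}

\begin{theorem}[{\cite[Theorem 6.3]{Lin16}}]\label{contact}
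Let $0\le s\le n$. A compact $K$-contact manifold of dimension $2n+1$ has the
$s$-Lefschetz property if and only if its Reeb foliation has the transverse
$s$-Lefschetz property.
\end{theorem}

\begin{proof}
We argue by induction on $s$, as for Theorem \ref{main}. If either property holds
for $s$, then both hold for $s-1$, so $L_r$ is bijective for $r<s$. By Proposition
\ref{keycontact}, $\mathcal R_s$ is then the graph of an isomorphism if and only
if $L_s$ is bijective.
\end{proof}

\end{document}
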